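\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate,geometry,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem*{theorema}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\pr}{\mathrm{pr}_T}
\newcommand{\Lf}{\mathrm{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Flow coordinates and the leaves of tangent products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frejlich and Mart\'inez Torres proved that, when the tangent product $L\star R$ of two Dirac structures is Dirac, the leaves of $L$ and $R$ intersect cleanly, along leaves of $L\star R$. We give a short proof of their theorem. A single chart, obtained by composing flows, turns the leaves of $L$, $R$ and $L\star R$ through a given point into two coordinate subspaces and their intersection.
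\end{abstract}

\maketitle

\section{Introduction}

A \emph{Dirac structure} $L\subset TM\oplus T^*M$ divides a manifold $M$ into \emph{leaves}, each carrying a closed two-form. Two such structures can be multiplied fibre by fibre, by matching vectors and adding covectors. The result $L\star R$ appears in \cite{ABM,Gualtieri}, and is called the \emph{tangent product} in \cite{FMT}. It is not always smooth. When it is a Dirac structure, linear algebra shows that the tangent spaces to its leaves are the intersections of those of $L$ and $R$.

A statement about tangent spaces need not carry over to leaves. Brambila, Frejlich and Mart\'inez Torres \cite{BFT} found submanifolds whose induced Dirac structure has leaves that run across several ambient leaves. The first main result of Frejlich and Mart\'inez Torres \cite[Theorems A and 1]{FMT} is that tangent products are free of this ``jumping phenomenon'':

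\begin{theorema}
Suppose that $L$, $R$ and $L\star R$ are Dirac structures. Then each of $L$ and $R$ induces Dirac structures on the leaves of the other. Moreover, a leaf of $L$ and a leaf of $R$ always meet cleanly, and the components of their intersection are leaves of $L\star R$.
\end{theorema}

The proof in \cite{FMT}, which is the only one we know of, starts by constructing the induced structures on the leaves. It uses them to define two auxiliary partitions of $M$, and shows that both agree with the partition by leaves of $L\star R$. It then lifts curves to Lie algebroid paths in order to identify smooth path components. Finally, it obtains cleanness from a separate criterion \cite[Lemma 5]{FMT}, whose proof rests on a result of \cite{BFT}.

The purpose of this note is to replace that argument by the inverse function theorem. Choose a basis of $T_xM$ adapted to the leaves of $L$ and $R$ through $x$, and extend it to vector fields using sections of $L\star R$, $L$ and $R$. Composing their flows gives a chart in which the three leaves through $x$ are, near $x$,
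\begin{align*}
 && \R^I, && \R^J && \text{and} && \R^{I\cap J}=\R^I\cap\R^J .
\end{align*}
Both the cleanness and the description of the leaves can be read off from this chart. No algebroid paths, auxiliary partitions or cleanness criteria are needed, and the assertion about leaves no longer depends on the one about induced structures.

Charts made by composing flows are classical. They are the canonical coordinates of the second kind in Lie theory, and they underlie the work of Stefan \cite{Stefan} and Sussmann \cite{Sussmann} on orbits. What we add is the observation that one such chart serves all three structures at once. Our treatment of the induced structures is a condensed form of the first step of the proof in \cite{FMT}. No result of \cite{FMT} or \cite{BFT} is used.

\section{Dirac structures and their leaves}

This section fixes notation and lists the standard facts that we assume; see \cite{Bursztyn,Courant} for background. Manifolds are Hausdorff and second-countable, and their components may have different dimensions. Submanifolds are injectively immersed, unless they are said to be embedded.

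The bundle $\mathbb{T}M=TM\oplus T^*M$ has a projection $\pr$ onto $TM$, a pairing and a bracket:
\begin{align*}
 & \langle u+\xi,v+\eta\rangle=\xi(v)+\eta(u), & [u+\xi,v+\eta]=[u,v]+\mathscr{L}_u\eta-\iota_v\dd\xi .
\end{align*}
A {\bf Dirac structure} is a Lagrangian subbundle $L\subset\mathbb{T}M$ whose sections are closed under the bracket. Equivalently, the tensor $\langle[a,b],c\rangle$ on $L$ is zero. For a closed two-form $\omega$, the gauge transformation $u+\xi\mapsto u+\xi+\iota_u\omega$ preserves the bracket. For a submanifold $i:X\to M$, the family
\begin{align*}
 i^!(L)=\{u+i^*\xi \ | \ u\in TX,\ u+\xi\in L\}\subset\mathbb{T}X
\end{align*}
is Lagrangian in every fibre. When it is a Dirac structure, it is said to be {\bf induced} by $L$.

A Dirac structure $L$ partitions $M$ into connected submanifolds, its {\bf leaves}, and we write $\Lf_L(x)$ for the leaf through $x$. Every leaf $i:S\to M$ has the following properties \cite{Courant,Stefan,Sussmann} (see also \cite[Sections 1.5 and 8.1]{DZ}):
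\begin{enumerate}[L1)]
 \item $T_xS=\pr(L_x)$ for all $x\in S$;
 \item each $x\in S$ has an open neighborhood $U$ in $M$ such that the connected components of the subspace $U\cap S\subset M$ are open in $S$ and embedded in $M$;\footnote{In one of Stefan's charts $U\simeq B\times V$ around $x$, with $B$ a ball, $U\cap S$ is a union of slices $B\times\{v\}$, each open in $S$. There are only countably many of them, so they are the components.}
 \item there is a closed two-form $\omega_S$ on $S$ with $\iota_u\omega_S=i^*\xi$ for all $u+\xi\in L|_S$.
\end{enumerate}

Since leaves need not be embedded, one has to say what a clean intersection is. We adopt the conventions of \cite[Section 4]{FMT}.

\begin{definition}
A subset $X\subset M$ is {\bf leafy} if it can be covered by open sets $U\subset M$ for which the components of $U\cap X$ are embedded submanifolds and form a countable family. It is then given the manifold structure in which these components are open submanifolds. Leafy subsets $X,Y$ meet {\bf cleanly} if $X\cap Y$ is leafy and $T(X\cap Y)=TX\cap TY$.
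\end{definition}

Leaves are leafy, by L2) and second-countability. The {\bf components} of a leafy set are its connected components as a manifold (see Remark \ref{rem:paths} and Example \ref{ex:torus}).

\section{Tangent products in flow coordinates}

The {\bf tangent product} of Dirac structures $L$ and $R$ is
\begin{align*}
 L\star R=\{u+\xi_L+\xi_R \ | \ u+\xi_L\in L,\ u+\xi_R\in R\}.
\end{align*}
It is immediate from this formula that, at every point of $M$,
\begin{align}\label{eq:anchor}
 \pr(L\star R)=\pr(L)\cap\pr(R).
\end{align}

Let $e_1,\dots,e_m$ be vector fields whose values at $x\in M$ form a basis of $T_xM$, and let $\phi^1,\dots,\phi^m$ be their local flows. For $t\in\R^m$ near the origin, put
\begin{align*}
 \varphi(t):=\phi^1_{t_1}\circ\cdots\circ\phi^m_{t_m}(x).
\end{align*}
For $I\subset\{1,\dots,m\}$, let $\R^I\subset\R^m$ be the subspace where $t_k=0$ for all $k\notin I$, and let $B^I_\epsilon:=\R^I\cap(-\epsilon,\epsilon)^m$.

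\begin{lemma}\label{lem:flow}
Let $X$ be a submanifold through $x$. Suppose that the fields $e_k$, $k\in I$, are everywhere tangent to $X$, and that they span $T_xX$ at $x$. Then, for all small $\epsilon$, $\varphi$ maps $B^I_\epsilon$ diffeomorphically onto an open subset of $X$.
\end{lemma}
\begin{proof}
For $k\in I$, the field $e_k$ restricts to a smooth vector field on $X$. By uniqueness of integral curves, the local flow of this restriction agrees with $\phi^k$. If $t\in\R^I$, the remaining factors of $\varphi(t)$ are the identity. So $\varphi$ restricts to a smooth map from a neighborhood of $0$ in $\R^I$ to the manifold $X$. Its differential at $0$ sends $\partial/\partial t_k$ to $e_k(x)$, and is thus an isomorphism onto $T_xX$. Now apply the inverse function theorem.
\end{proof}

\begin{proposition}\label{pro:chart}
Suppose that $L$, $R$ and $P:=L\star R$ are Dirac structures, and let $x\in M$. Then $x$ has bases of open neighborhoods $N_L^\epsilon$ in $\Lf_L(x)$, $N_R^\epsilon$ in $\Lf_R(x)$ and $N_P^\epsilon$ in $\Lf_P(x)$, which decrease as $\epsilon\to0$ and satisfy
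\begin{align}\label{eq:key}
 N_L^\epsilon\cap N_R^\epsilon=N_P^\epsilon .
\end{align}
\end{proposition}
\begin{proof}
Choose a basis $v_1,\dots,v_m$ of $T_xM$ and index sets $I,J$ such that the vectors indexed by $I$ span $\pr(L_x)$, and those indexed by $J$ span $\pr(R_x)$. By \eqref{eq:anchor}, those indexed by $I\cap J$ span $\pr(P_x)$. As $P$, $L$ and $R$ are vector bundles, we can extend $v_k$ to a vector field $e_k$ which is the vector part of a section of
\begin{align*}
 && P \ \text{ if } k\in I\cap J, && L \ \text{ if } k\in I\setminus J, && R \ \text{ if } k\in J\setminus I.
\end{align*}
The other $v_k$ are extended arbitrarily. By \eqref{eq:anchor} and L1), the fields indexed by $I\cap J$ are tangent to the leaves of all three structures. Lemma \ref{lem:flow} therefore applies to $\Lf_L(x)$, $\Lf_R(x)$ and $\Lf_P(x)$, with index sets $I$, $J$ and $I\cap J$. It gives the neighborhood bases
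\begin{align*}
 && N_L^\epsilon:=\varphi(B^I_\epsilon), && N_R^\epsilon:=\varphi(B^J_\epsilon), && N_P^\epsilon:=\varphi(B^{I\cap J}_\epsilon).
\end{align*}
Applied to $M$ itself, it shows that $\varphi$ is injective on $(-\epsilon,\epsilon)^m$ for small $\epsilon$. So \eqref{eq:key} follows from $B^I_\epsilon\cap B^J_\epsilon=B^{I\cap J}_\epsilon$.
\end{proof}

\section{Clean intersection of leaves}

We can now prove Theorem A, in the full form of \cite[Theorem 1]{FMT}.

\begin{theorem}\label{thm:main}
Suppose that $L$, $R$ and $P:=L\star R$ are Dirac structures on $M$. Let $S$ be a leaf of $L$ and $S'$ a leaf of $R$. Then:
\begin{enumerate}
 \item $R$ induces a Dirac structure on $S$, and $L$ induces one on $S'$;
 \item $S$ and $S'$ meet cleanly, and the component of $S\cap S'$ through a point $x$ is $\Lf_P(x)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first step proves item 1. The other two prove item 2, and are independent of the first.

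\medskip
\noindent\emph{Step 1. The induced structures.} By symmetry it suffices to treat $i:S\to M$. By \eqref{eq:anchor} we have $\pr(P|_S)\subset TS$, so there is a smooth bundle map
\begin{align*}
 & \theta:P|_S\longrightarrow\mathbb{T}S, & \theta(u+\xi):=u+i^*\xi-\iota_u\omega_S .
\end{align*}
By L3), it sends $u+\xi_L+\xi_R$ to $u+i^*\xi_R$. By L1), every $u\in TS$ admits some $\xi_L$ with $u+\xi_L\in L$. Hence the image of $\theta$ is exactly $i^!(R)$. This image is Lagrangian in each fibre, so it has constant rank and is a subbundle.

On sections of $P$, the map $\theta$ is restriction to $S$ followed by the gauge transformation by $-\omega_S$. Both preserve brackets, the former by naturality of the Lie bracket, $\mathscr{L}$, $\iota$ and $\dd$. So for $a,b,c\in\Gamma(P)$,
\begin{align*}
 \langle[\theta a,\theta b],\theta c\rangle=\langle\theta[a,b],\theta c\rangle=0 .
\end{align*}
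The sections $\theta a$ span every fibre of $i^!(R)$, which is therefore Dirac.

\medskip
\noindent\emph{Step 2. The intersection is a manifold whose components are leaves of $P$.} Give $Z:=S\cap S'$ the topology generated by the sets $O\cap O'$, with $O$ open in $S$ and $O'$ open in $S'$. It is second-countable, because $S$ and $S'$ are.

By \eqref{eq:key}, the map $y\mapsto(\Lf_L(y),\Lf_R(y))$ is locally constant on each leaf of $P$, and hence constant on it. So $Z$ is a union of leaves of $P$. At a point $x\in Z$, the left side of \eqref{eq:key} runs through a neighborhood basis in $Z$, and the right side through a neighborhood basis in $\Lf_P(x)$. Thus each of these leaves is open in $Z$, and inherits from $Z$ its own topology. This makes $Z$ a submanifold of $M$ whose connected components are leaves of $P$. By \eqref{eq:anchor} and L1),
\begin{align*}
 T_xZ=\pr(P_x)=T_xS\cap T_xS' .
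\end{align*}

\medskip
\noindent\emph{Step 3. This manifold is leafy.} Given $x\in Z$, let $U$ and $U'$ be the neighborhoods that L2) provides for $S$ and $S'$. Then $U\cap U'\cap Z$ is partitioned by the sets $C\cap C'$, where $C$ is a component of $U\cap S$ and $C'$ is a component of $U'\cap S'$. Each $C\cap C'$ is open in $Z$. Its topology is the one induced by $M$, since this is true of both $C$ and $C'$. So it is an embedded submanifold of $M$.

A subset of $U\cap U'\cap Z$ which is connected in $M$ lies in a single $C$ and a single $C'$. Hence the components of the subspace $U\cap U'\cap Z\subset M$ are the components of the manifolds $C\cap C'$. These are embedded in $M$ and open in $Z$, and there are countably many of them because $Z$ is second-countable. So $Z$ is leafy, with the manifold structure found in Step 2, and item 2 follows.
\end{proof}

\begin{remark}\normalfont\label{rem:paths}
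A continuous path in $M$ with values in $Z$ lies, locally, in one of the components found in Step 3. It is therefore continuous as a path in the manifold $Z$. So $\Lf_P(x)$ is also the path component, and the smooth path component, of $x$ in the subset $S\cap S'\subset M$. The last of these is the description used in \cite{FMT}.
\end{remark}

\begin{remark}\normalfont
The proof shows why leaves cannot jump. The vector fields of a Dirac structure induced on a submanifold are defined only along that submanifold, so in general they cannot be restricted to an ambient leaf. Those of $L\star R$ are defined on all of $M$, and they restrict to every leaf of $L$ and of $R$.
\end{remark}

\subsection*{Two examples}

Properties L1) and L2) hold for the leaves of any Lie algebroid, and they are all that item 2 required. So its conclusion holds for any three Lie algebroids $L$, $R$, $P$ on $M$ such that the image of the anchor of $P$ is the pointwise intersection of the other two images. This can happen even when a tangent product is not smooth.

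\begin{example}\normalfont
The following pair is taken from \cite[Section 4]{FMT}. On $M=\R^2$, let $L$ be the graph of the Poisson structure $x_1\tfrac{\partial}{\partial x_1}\wedge\tfrac{\partial}{\partial x_2}$, and let $R$ be spanned by $\tfrac{\partial}{\partial x_2}$ and $\dd x_1$. Then $L\star R$ equals $R$ where $x_1\neq0$ and $T^*M$ where $x_1=0$, so it is not smooth. However, $\pr(L)\cap\pr(R)$ is spanned at every point by $x_1\tfrac{\partial}{\partial x_2}$. Taking for $P$ the action Lie algebroid of this vector field, we see that the leaves of $L$ and $R$ meet cleanly, along its orbits.
\end{example}

The second example shows that the components in Theorem \ref{thm:main} must be those of the manifold $S\cap S'$, and not those of the subspace $S\cap S'\subset M$.

\begin{example}\normalfont\label{ex:torus}
Let $q:\R^3\to M=\R^3/\mathbb{Z}^3$ be the projection, and let $\ell=\R(1,\alpha,\beta)$, where $1,\alpha,\beta$ are linearly independent over $\mathbb{Q}$. Let $L$ and $R$ be the Dirac structures $T\mathscr{F}\oplus(T\mathscr{F})^\circ$ of the foliations $\mathscr{F}$ by translates of
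\begin{align*}
 & S=q\big(\ell+\R(0,1,0)\big), & S'=q\big(\ell+\R(0,0,1)\big),
\end{align*}
respectively. Then $L\star R$ is the Dirac structure of the foliation by translates of $q(\ell)$. The set $S\cap S'$ contains the dense connected set $q(\ell)$, so it is connected as a subspace of $M$. Yet it is not a single leaf of $L\star R$. Indeed, it contains the point $q(0,\alpha,0)=q(1,\alpha,0)$, which is not on $q(\ell)$.
\end{example}

\end{document}
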